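\documentclass{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Almost spanning distance graphs of bounded degree in $\F_q^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a set $E\subset\F_q^d$ with $|E|\ge C(\Delta,\eps)q^{\frac{d+\Delta}{2}}$ contains an isometric copy of every distance graph that has maximum degree $\Delta$, at most $(1-\eps)|E|$ vertices, and no degenerate simplex. The previous exponent, due to Iosevich and Parshall, was $\frac{d-1}{2}+\Delta$, for graphs of fixed size. Our size condition is sharp up to the constant when $d-\Delta$ is even, and is within a factor of order $\sqrt q$ of the truth otherwise. The main tool is an embedding theorem for arbitrary sparse graphs, which reduces all graphs of maximum degree $\Delta$ to graphs on $\Delta+1$ vertices.
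\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $q$ is a power of an odd prime, and $||x||=x\cdot x=x_1^2+\dots+x_d^2$ for $x\in\F_q^d$. A set $E\subset\F_q^d$ and a number $t\neq0$ give rise to the graph $\mathcal G_t^{dist}(E)$ on $E$, whose edges are the pairs with $||x-y||=t$. More generally, a \emph{distance graph} is a finite simple graph $H$ in which each edge $uv$ carries a nonzero length $\lambda_{uv}\in\F_q$. A \emph{copy} of $H$ in $E$ is an injective map $v\mapsto x_v\in E$ with $||x_u-x_v||=\lambda_{uv}$ for all edges $uv$. We ask how large $E$ must be in order to contain a copy of $H$.

Iosevich and Rudnev \cite{IR07} showed that $|E|\ge Cq^{\frac{d+1}{2}}$ suffices for a single edge, and this is sharp in odd dimensions \cite{HIKR11}. Paths were treated in \cite{BCCHIP}, complete graphs in \cite{V12} and \cite{P17}, and almost spanning trees in \cite{CL23}. For an arbitrary distance graph with $n$ vertices and maximum degree $\Delta$, Iosevich and Parshall \cite{IP19} proved that
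\begin{equation}\label{IP}
|E|\ge Cn^2q^{\frac{d-1}{2}+\Delta}
\end{equation}
is enough. This condition can be met only if $d\ge2\Delta$. For cycles of length at least four in $\mathcal G_t^{dist}(E)$, Iosevich, Jardine and McDonald \cite{IJM} lowered the exponent from $\frac{d+3}2$ to $\frac{d+2}{2}$, and further for long cycles; see also \cite{PSTT}. They asked what can be done for general configurations. Later work improved (\ref{IP}) for particular graphs \cite{BFHIS} and extended it to other forms \cite{BFHIJPS}. As far as we know, the general exponent has not been improved.

We show that the exponent $\frac{d+2}{2}$ of \cite{IJM} is the case $\Delta=2$ of a general exponent $\frac{d+\Delta}{2}$, and that the graph may cover almost all of $E$.

\begin{definition}
Given lengths $\lambda_{uv}$ for all pairs in a finite set $S$, put $\lambda_{uu}=0$, pick $o\in S$, and let
$$g(S)=\det\left(\frac{\lambda_{ou}+\lambda_{ov}-\lambda_{uv}}{2}\right)_{u,v\in S\setminus\{o\}}.$$
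This is the Gram determinant of a simplex with the given lengths. It does not depend on $o$, and it equals $1$ if $|S|=1$. A distance graph is \emph{non-degenerate} if $g(S)\ne0$ for each of its cliques $S$.
\end{definition}

Every triangle-free distance graph is non-degenerate. Our main result is the following.

\begin{theorem}\label{main}
For $\Delta\ge1$ and $0<\eps<1$ there is a constant $C=C(\Delta,\eps)$ with the following property. If $E\subset\F_q^d$ and
$$|E|\ge Cq^{\frac{d+\Delta}{2}},$$
then $E$ contains a copy of every non-degenerate distance graph with maximum degree at most $\Delta$ and at most $(1-\eps)|E|$ vertices.
\end{theorem}

For large $q$ the hypothesis can be met as soon as $d>\Delta$. If all lengths equal $t$, then a clique with $m$ vertices has $g=m(t/2)^{m-1}$, so we obtain the next statement.

\begin{corollary}\label{universal}
If $\F_q$ has characteristic greater than $\Delta+1$, $t\ne0$, and $|E|\ge Cq^{\frac{d+\Delta}{2}}$, then $\mathcal G_t^{dist}(E)$ contains every graph with maximum degree at most $\Delta$ and at most $(1-\eps)|E|$ vertices.
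\end{corollary}

For graphs of fixed size we find at least the statistically correct number of copies.

\begin{theorem}\label{counting}
Let $H$ be a non-degenerate distance graph with $n$ vertices, $e$ edges and maximum degree at most $\Delta$. If $|E|\ge C(n,\Delta,\eps)q^{\frac{d+\Delta}2}$, then $E$ contains at least $(1-\eps)|E|^nq^{-e}$ copies of $H$.
\end{theorem}

The next theorem shows that the exponent is sharp when $d-\Delta$ is even, and cannot be lowered by more than $\frac12$ when $d-\Delta$ is odd. We do not determine the exact exponent in the odd case.

\begin{theorem}\label{sharp}
Let $2\le\Delta<d$.
\begin{itemize}
\item[(a)] If $d-\Delta$ is even and $q>2\Delta$, then some set of $q^{\frac{d+\Delta}{2}}$ points contains no copy of some non-degenerate complete distance graph on $\Delta+1$ vertices. If $\Delta$ is odd and the characteristic exceeds $\Delta+1$, all the lengths can be taken equal.
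\item[(b)] If $d-\Delta$ is odd, then some set of $q^{\frac{d+\Delta-1}{2}}$ points contains no copy of any non-degenerate complete distance graph on $\Delta+1$ vertices.
\item[(c)] If $\Delta\ge5$, $d\ge2\Delta-4$ is even and $t\ne0$, then there is a set $E$ of $q^{\frac d2+\Delta-2}$ points such that $\mathcal G_t^{dist}(E)$ contains at least $(1-o(1))q\cdot|E|^{2\Delta}q^{-\Delta^2}$ copies of $K_{\Delta,\Delta}$, as $q\to\infty$.
\end{itemize}
\end{theorem}

By part (c), Theorem \ref{counting} has no matching upper bound. An argument that gives an asymptotic formula for the number of copies of every graph of maximum degree $\Delta$ can therefore improve the exponent in (\ref{IP}) by a bounded amount at best.

Our proof uses geometry only for configurations of at most $\Delta+1$ points. The rest applies to any sparse graph, and gives the following result, which has no spectral hypothesis. Write $\hom(F,G)$ for the number of homomorphisms from $F$ to $G$.

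\begin{theorem}\label{general}
For $\Delta\ge1$ and $0<\eps<1$ there is a constant $C$ with the following property. Let $G$ be a graph on $N\ge2$ vertices, and let $0<p\le1$ satisfy $p^\Delta N\ge C\log N$. Suppose that
$$\left|\frac{\hom(F,G)}{N^{v(F)}p^{e(F)}}-1\right|\le\frac1C$$
for every graph $F$ with $v(F)\le\Delta+2$ vertices. Then $G$ contains every graph with maximum degree at most $\Delta$ and at most $(1-\eps)N$ vertices.
\end{theorem}

This range of $p$ is the one in the universality theorem of \cite{ACKRRS} for random graphs. Embedding theorems for sparse pseudorandom graphs under codegree or jumbledness conditions can be found in \cite{KRS04} and \cite{ABHKP}.

\begin{remark}
Corollary \ref{universal} also applies to the dot product graph of \cite{IJM}, whose edges are the pairs with $x\cdot y=t$. Suppose that no $x\in E$ has $x\cdot x=t$. Then some sphere $||x||=\rho\neq t$ contains at least $|E|/q$ points of $E$, and on this sphere $x\cdot y=t$ is equivalent to $||x-y||=2(\rho-t)$. So if $|E|\ge Cq^{\frac{d+\Delta+2}{2}}$ and the characteristic exceeds $\Delta+1$, the dot product graph contains every graph of maximum degree $\Delta$ with at most $(1-\eps)|E|/q$ vertices.
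\end{remark}

The idea of the proof is to place the vertices of $H$ at random, one at a time, always taking next a vertex with the \emph{fewest} neighbors already placed. By exchanging consecutive vertices, we show that the earlier neighbors of any vertex are distributed as if they had been placed first. Exchanges of this kind were introduced by Lov\'asz, Saks and Schrijver \cite{LSS} for orthogonal representations over $\mathbb R$. The ordering is maximum cardinality search \cite{TY84} in the complement of $H$, and Hall \cite{Hall} used it to construct orthogonal representations of small dimension. Those arguments concern generic real vectors, whereas our points must lie in a given sparse set. We therefore compare probability distributions in total variation.

Section \ref{small} deals with configurations of at most $\Delta+1$ points. Section \ref{exchange} contains the exchange argument, Section \ref{spanning} makes the embedding injective, and Section \ref{examples} gives the examples.

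\subsection{Conventions} We prove Theorems \ref{main}, \ref{counting} and \ref{general} by considering a sequence of counterexamples with $C\to\infty$. The parameters $\Delta$ and $\eps$, and $n$ in Theorem \ref{counting}, are fixed. Everything else may vary along the sequence, and all limits refer to it. A statement about vertices, lengths, or lists of bounded size is made for every sequence of choices, so it holds uniformly in those choices. For measures we write $\mu\approx\mu'$ if the total variation of $\mu-\mu'$ tends to $0$. For probability measures on a finite set,
\begin{equation}\label{ratio}
\text{if }\ \mu'(x)/\mu(x)\to1\ \text{ in $\mu$-probability, then }\ \mu\approx\mu',
\end{equation}
because $\sum_x|\mu(x)-\mu'(x)|=2\int(1-\mu'/\mu)_+\,d\mu$.

\section{Small Configurations in the Distance Graph of $E$}\label{small}

We begin with a functional estimate on a pair of concentric spheres. For equal radii, eigenvalue bounds of this type are due to Bannai, Shimabukuro and Tanaka \cite{BST04}. We need arbitrary radii, so we include a proof.

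\begin{theorem}\label{spheres}
Let $U$ be an $\ell$-dimensional space over $\F_q$ with a non-degenerate symmetric bilinear form $x\cdot y$, and let $S_\rho=\{x\in U:x\cdot x=\rho\}$. Suppose that $\rho,\rho'\neq0$ and $c^2\ne\rho\rho'$. Then for all functions $f$ on $S_\rho$ and $f'$ on $S_{\rho'}$,
$$\Big|\sum_{x\cdot y=c}f(x)f'(y)-q^{-1}\sum_{x,y}f(x)f'(y)\Big|\le4q^{\frac{\ell-2}{2}}||f||_2||f'||_2.$$
\end{theorem}

Let $\chi$ be a nontrivial additive character of $\F_q$, and let $\eta$ be the quadratic character. We use three known facts.

\begin{itemize}
\item[(i)] The Weil representation \cite{G77} is a unitary representation $\omega_U$ of $SL_2(\F_q)$ on $L^2(U)$. The matrices $n_b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ and $w_s=\left(\begin{smallmatrix}0&s\\-1/s&0\end{smallmatrix}\right)$ act by
\begin{align*}
\omega_U(n_b)f(x)&=\chi(b\,x\cdot x/2)f(x),\\
\omega_U(w_s)f(x)&=\kappa_U\,\eta(s)^\ell q^{-\ell/2}\sum_{y\in U}\chi(s\,x\cdot y)f(y),\qquad|\kappa_U|=1.
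\end{align*}
\item[(ii)] Let $A$ be one of the algebras $\F_q\times\F_q$ and $\F_{q^2}$, with conjugation $x\mapsto\bar x$ and form $x\cdot y=(x\bar y+\bar xy)/2$. Every irreducible representation of $SL_2(\F_q)$ occurs in one of the two representations $\omega_A$ \cite{T67}.
\item[(iii)] Let $M\in\F_q[\tau]$ be squarefree, and let $\Psi$ be a nontrivial character of $(\F_q[\tau]/M)^\times$, extended by zero. Then $|\sum_{u\in\F_q}\Psi(u-\tau)|\le(\deg M-1)\sqrt q$. This is Weil's bound, in the form given in \cite{K89}.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{spheres}]
In the group algebra of $SL_2(\F_q)$, put
$$e_\rho=q^{-1}\sum_b\chi(-b\rho/2)n_b,\qquad T=\sum_{s\ne0}\eta(s)^\ell\chi(-sc)\,e_\rho w_se_{\rho'}.$$
In a Weil representation, $e_\rho$ acts as multiplication by the indicator function of $S_\rho$. Hence $\omega_U(T)$ has the kernel
$$\kappa_Uq^{-\ell/2}\sum_{s\ne0}\chi(s(x\cdot y-c))=\kappa_Uq^{\frac{2-\ell}{2}}\left(1_{x\cdot y=c}-q^{-1}\right)$$
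on $S_\rho\times S_{\rho'}$. We must show that its operator norm is at most $4$. By (ii), it suffices to prove this for $\omega_A(T)$. Up to a factor of modulus one, the kernel of $\omega_A(T)$ is
$$q^{-1}\sum_{s\ne0}\eta(s)^\ell\chi(s(x\cdot y-c)),\qquad x\bar x=\rho,\quad y\bar y=\rho'.$$

If $\ell$ is even, this equals $1_{x\cdot y=c}-q^{-1}$. Each of the two circles has at most $q+1$ points and meets a line at most twice. So the norm is at most $2+(q+1)/q\le4$.

If $\ell$ is odd, the kernel is $\eta(x\cdot y-c)$ times a constant of modulus $q^{-1/2}$. Both circles are cosets of the group $A^1=\{z:z\bar z=1\}$, and the kernel is a convolution on that group. It is therefore enough to show that
\begin{equation}\label{charsum}
\Big|\sum_{z\in A^1}\theta(z)\,\eta\Big(\frac{\beta z+\bar\beta\bar z}{2}-c\Big)\Big|\le4\sqrt q
\end{equation}
whenever $\theta$ is a character of $A^1$ and $\beta\bar\beta=\rho\rho'$.

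Write $A=\F_q[i]$ with $i^2=\delta\ne0$ and $\bar i=-i$, and write $\beta=\beta_1+\beta_2i$. Every $z\neq1$ in $A^1$ equals $(u+i)/(u-i)$ for exactly one $u\in\F_q$ with $u^2\ne\delta$. The argument of $\eta$ in (\ref{charsum}) then becomes $P(u)/(u^2-\delta)$, where
$$P(u)=(\beta_1-c)u^2+2\delta\beta_2u+\delta(\beta_1+c).$$
The discriminant of this expression is $4\delta(c^2-\rho\rho')\ne0$, so $P$ is squarefree of degree $1$ or $2$. It is coprime to $u^2-\delta$, because $P(i)=2\delta\beta$ is a unit of $A$. Now $a\mapsto\theta(a/\bar a)\eta(a\bar a)$ is a character of $A^\times$, and $\eta$ composed with the norm is a nontrivial character of $(\F_q[\tau]/P)^\times$. Up to sign, the sum over $z\ne1$ is thus a sum as in (iii), with $M=(\tau^2-\delta)P(\tau)$. This gives the bound $3\sqrt q+1$, which proves (\ref{charsum}).
\end{proof}

The estimate for a single edge now improves by a factor $\sqrt q$ for each point that is held fixed.

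\begin{corollary}\label{mixing}
Consider a non-degenerate complete distance graph on $S\cup\{u,v\}$, where $|S|=m\ge0$, and let $(x_s)_{s\in S}$ be a copy of its restriction to $S$. Let $A,B\subset\F_q^d$ be such that $||x-x_s||=\lambda_{us}$ and $||y-x_s||=\lambda_{vs}$ for all $x\in A$, $y\in B$ and $s\in S$. Then the number $e(A,B)$ of pairs $(x,y)\in A\times B$ with $||x-y||=\lambda_{uv}$ satisfies
$$\left|e(A,B)-q^{-1}|A||B|\right|\le4q^{\frac{d-m-1}{2}}\sqrt{|A||B|}.$$
\end{corollary}

\begin{proof}
For $m=0$ this is the Iosevich--Rudnev estimate for two sets; see \cite{IR07} and \cite{BCCHIP}. Let $m\ge1$, and translate so that $x_o=0$ for some $o\in S$. Since $g(S)\ne0$, the points $x_s$ span a non-degenerate subspace of dimension $m-1$. Let $U$ be its orthogonal complement, which has dimension $d-m+1$.

The lengths determine the components of $x\in A$ and $y\in B$ in the span of the $x_s$. Their components $x',y'$ in $U$ therefore lie on fixed spheres $S_\rho$, $S_{\rho'}$, and $||x-y||=\lambda_{uv}$ is equivalent to $x'\cdot y'=c$ for a fixed $c$. Taking Schur complements in the Gram matrix gives
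$$g(S\cup\{u\})=g(S)\rho,\qquad g(S\cup\{v\})=g(S)\rho',\qquad g(S\cup\{u,v\})=g(S)(\rho\rho'-c^2).$$
All three are nonzero, so Theorem \ref{spheres} applies.
\end{proof}

We define the random embedding in a general setting. Let $H$ be a graph of maximum degree at most $\Delta$, with neighborhoods $N(v)$, and let $0<p\le1$. Suppose that each vertex $v$ has a nonempty finite set $E_v$, and that for each edge $uv$ certain pairs in $E_u\times E_v$ are declared \emph{compatible}. For a distance graph we take $E_v\subset\F_q^d$ and $p=q^{-1}$, and compatibility means $||x-y||=\lambda_{uv}$.

\begin{definition}
Suppose that values $x_u\in E_u\cup\{*\}$ are given for $u$ in a set $S$ of vertices. For $v\notin S$, let $C(v|S)$ be the set of $y\in E_v$ that are compatible with $x_u$ for all $u\in N(v)\cap S$. Nothing is compatible with $*$. Put
$$D(v|S)=\frac{|C(v|S)|}{p^{|N(v)\cap S|}|E_v|}.$$
For a list $\sigma=(v_1,\dots,v_k)$ of distinct vertices, choose $x_{v_1},\dots,x_{v_k}$ in turn. The value $x_{v_j}$ is uniform in $C(v_j|\{v_1,\dots,v_{j-1}\})$, and is $*$ if that set is empty. We write $\mu_\sigma$ for the law of the outcome.
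\end{definition}

We also use $\sigma$ for the set of its entries. The marginal of $\mu_\sigma$ on an initial segment is the law attached to that segment. If $\sigma,\sigma'$ order the same set and $\mu_\sigma\approx\mu_{\sigma'}$, then this relation persists when the same vertices are appended to both lists.

\begin{lemma}\label{swap}
If $u$ and $v$ are not adjacent, then $\mu_{(\sigma,u,v)}=\mu_{(\sigma,v,u)}$. If they are adjacent and
$$D(u|\sigma),\quad D(v|\sigma),\quad D(v|\sigma\cup\{u\}),\quad D(u|\sigma\cup\{v\})$$
all tend to $1$ in $\mu_{(\sigma,u,v)}$-probability, then $\mu_{(\sigma,u,v)}\approx\mu_{(\sigma,v,u)}$.
\end{lemma}

\begin{proof}
The first statement is clear. For the second, an outcome $x$ of $\mu_{(\sigma,u,v)}$ with $x_u,x_v\ne*$ satisfies
$$\frac{\mu_{(\sigma,v,u)}(x)}{\mu_{(\sigma,u,v)}(x)}=\frac{D(u|\sigma)\,D(v|\sigma\cup\{u\})}{D(v|\sigma)\,D(u|\sigma\cup\{v\})},$$
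and we apply (\ref{ratio}).
\end{proof}

\begin{definition}
We say that \emph{condition (Q)} holds if, for every list $\sigma$ of at most $\Delta+1$ vertices, every $v\in\sigma$ and every $S\subset\sigma\setminus\{v\}$, we have $D(v|S)\to1$ in $\mu_\sigma$-probability.
\end{definition}

\begin{theorem}\label{Q}
Let $H$ be a non-degenerate distance graph, and suppose that the sets $E_v\subset\F_q^d$ satisfy $q^{-\frac{d+\Delta}{2}}\min_v|E_v|\to\infty$. Then (Q) holds.
\end{theorem}

\begin{proof}
We first consider lists that are cliques, by induction on their length. Length one is trivial. Take a clique $(\sigma,u,v)$ with $|\sigma|=m\le\Delta-1$, and put $A=C(u|\sigma)$ and $B=C(v|\sigma)$. By induction, with probability tending to $1$ the values on $\sigma$ form a copy, and
$$|A|=(1+o(1))q^{-m}|E_u|,\qquad|B|=(1+o(1))q^{-m}|E_v|.$$
Fix such values. By Corollary \ref{mixing}, all $A'\subset A$ and $B'\subset B$ satisfy
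\begin{equation}\label{disc}
\left|e(A',B')-q^{-1}|A'||B'|\right|\le\zeta^2q^{-1}|A||B|,\qquad\zeta^2=\frac{4q^{\frac{d-m+1}{2}}}{\sqrt{|A||B|}}.
\end{equation}
Here $\zeta^2=(4+o(1))q^{\frac{d+m+1}{2}}/\sqrt{|E_u||E_v|}\to0$.

Let $A_0$ consist of the points of $A$ whose number of compatible points in $B$ differs from $|B|/q$ by more than $\zeta|B|/q$, and define $B_0$ symmetrically. Applying (\ref{disc}) separately to the points with too many and too few, we get $|A_0|\le2\zeta|A|$ and $|B_0|\le2\zeta|B|$. So $x_u\in A_0$ with probability at most $2\zeta$. The probability that $x_u\notin A_0$ and $x_v\in B_0$ is at most
$$\frac{e(A,B_0)}{(1-\zeta)q^{-1}|A||B|}\le\frac{2\zeta+\zeta^2}{1-\zeta}.$$
Thus all four quantities in Lemma \ref{swap} tend to $1$, and the last two entries of the list may be exchanged. Earlier consecutive entries may be exchanged by the inductive hypothesis and Lemma \ref{swap}. Hence all orderings of the clique have the same law up to $o(1)$. To see that $D(w|S)\to1$, for a vertex $w$ and a subset $S\not\ni w$ of the clique, use an ordering that begins with $S$ followed by $w$. This completes the induction.

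Now let $\sigma$ be any list of $k\le\Delta+1$ vertices, spanning $e$ edges. By passing to subsequences, we may assume that $q$ is constant or tends to infinity. If $q$ is constant, the induction just given works for all lists. Indeed, for adjacent $u,v$ the case $m=0$ of Corollary \ref{mixing} already gives (\ref{disc}) with some $\zeta\to0$, while for non-adjacent $u,v$ the four quantities tend to $1$ by induction.

Suppose that $q\to\infty$. Assign an indeterminate length to each non-edge of $\sigma$. We claim that $g(S)$ is a nonzero polynomial for each nonempty $S\subset\sigma$. This is clear if $S$ is a clique or $|S|=2$. Otherwise choose a non-edge $uv$ in $S$ and a base point $o\ne u,v$. The coefficient of $\lambda_{uv}^2$ in $g(S)$ is $-\frac14g(S\setminus\{u,v\})$, and the claim follows by induction. By the Schwartz--Zippel lemma, there are $(1+o(1))q^{\binom k2-e}$ ways to complete $\sigma$ to a non-degenerate clique.

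Let $\bar\mu$ be the average of the laws attached to $\sigma$ in these completions. An outcome with no $*$ determines its completion. So, by the case of cliques,
$$\bar\mu(x)=(1+o(1))q^e\prod_{v\in\sigma}|E_v|^{-1}$$
with $\bar\mu$-probability tending to $1$. The quantity $D(v|S)$ computed in $H$ equals $D(v|S\cap N(v))$ computed in the completion, where $N(v)$ is the neighborhood in $H$. So it tends to $1$ in $\bar\mu$-probability. It follows that $\mu_\sigma(x)/\bar\mu(x)\to1$ in $\bar\mu$-probability. By (\ref{ratio}) we have $\mu_\sigma\approx\bar\mu$, and (Q) follows.
\end{proof}

\section{Proof of the Counting Theorem}\label{exchange}

In this section we work in the general setting and assume (Q). By Lemma \ref{swap}, all orderings of a set of at most $\Delta+1$ vertices have the same law up to $o(1)$.

\begin{definition}
Let $T\subset\sigma$ with $|T|\le\Delta+1$. We call $T$ \emph{generic for $\sigma$} if the marginal of $\mu_\sigma$ on $T$ is $\approx\mu_{\sigma'}$, where $\sigma'$ is any ordering of $T$.
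\end{definition}

\begin{lemma}\label{genericfacts}
Let $T$ be generic for $\sigma$. Then every subset of $T$ is generic for $\sigma$. If $S\subset\sigma$, $v\notin S$ and $N(v)\cap S\subset T$, then $D(v|S)\to1$ in $\mu_\sigma$-probability.
\end{lemma}

\begin{proof}
For the first statement, order $T$ so that the subset comes first. For the second, note that $D(v|S)$ depends only on the values on the generic set $N(v)\cap S$, which has at most $\Delta$ elements. Apply (Q) to the list consisting of this set followed by $v$.
\end{proof}

\begin{definition}
For an ordering $v_1,\dots,v_n$ of the vertices of $H$, put $V_j=\{v_1,\dots,v_j\}$ and $\deg_j(v)=|N(v)\cap V_j|$. The ordering is \emph{greedy} if $\deg_j(v_{j+1})\le\deg_j(v)$ for all $j<n$ and all $v\notin V_j$.
\end{definition}

The following theorem is the main step of the paper.

\begin{theorem}\label{greedy}
Assume (Q), and let $v_1,\dots,v_n$ be a greedy ordering of $H$, where $n$ is bounded. Let $j,r\ge0$. Let $c_1,\dots,c_r$ be distinct vertices outside $V_j$, and let $a$ be a vertex outside $V_j$, possibly one of the $c_i$. Suppose that
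\begin{equation}\label{budget}
\deg_j(c_i)+i\le\Delta+1\quad(1\le i\le r),\qquad\deg_j(a)+r\le\Delta+1.
\end{equation}
Then $(N(a)\cap V_j)\cup\{c_1,\dots,c_r\}$ is generic for $(v_1,\dots,v_j,c_1,\dots,c_r)$.
\end{theorem}

\begin{proof}
We use induction on $j$. The case $j=0$ holds by definition. Assume the theorem for $j$, put $z=v_{j+1}$, and let $c_1,\dots,c_r,a$ satisfy the hypotheses for $j+1$. For $0\le i\le r$ let
$$\sigma_i=(v_1,\dots,v_j,c_1,\dots,c_i,z,c_{i+1},\dots,c_r).$$
The assertion to be proved concerns $\sigma_0$.

We claim that $\mu_{\sigma_{i-1}}\approx\mu_{\sigma_i}$ for $1\le i\le r$. If $z$ and $c_i$ are not adjacent, the two laws are equal. If they are adjacent, then greediness and (\ref{budget}) give
$$\deg_j(z)\le\deg_j(c_i)=\deg_{j+1}(c_i)-1\le\Delta-i.$$
So the list $(c_1,\dots,c_{i-1},z,c_i)$, which has length $i+1$, satisfies (\ref{budget}) at time $j$, with either $z$ or $c_i$ in the role of $a$. By induction, both of the sets
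$$(N(z)\cap V_j)\cup\{c_1,\dots,c_i,z\},\qquad(N(c_i)\cap V_j)\cup\{c_1,\dots,c_i,z\}$$
are generic for $(v_1,\dots,v_j,c_1,\dots,c_{i-1},z,c_i)$. The first contains all neighbors of $z$ in this list, and the second contains all neighbors of $c_i$ in it. By Lemma \ref{genericfacts}, the hypotheses of Lemma \ref{swap} hold for $z$ and $c_i$. We exchange these two vertices and append $c_{i+1},\dots,c_r$, which proves the claim.

Thus $\mu_{\sigma_0}\approx\mu_{\sigma_r}$. It remains to show that
$$T=(N(a)\cap V_{j+1})\cup\{c_1,\dots,c_r\}$$
is generic for $\sigma_r=(v_1,\dots,v_j,c_1,\dots,c_r,z)$. If $z$ is not adjacent to $a$, then $z\notin T$. We drop $z$ from the end of the list and apply the inductive hypothesis to $(c_1,\dots,c_r)$ and $a$. If $z$ is adjacent to $a$, then
$$\deg_j(z)\le\deg_j(a)=\deg_{j+1}(a)-1\le\Delta-r.$$
In this case the inductive hypothesis applies to $(c_1,\dots,c_r,z)$ and $a$, and the generic set it provides is exactly $T$.
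\end{proof}

Take $r=1$ and $c_1=a=v_{j+1}$. Then (\ref{budget}) holds because $H$ has maximum degree at most $\Delta$, and Lemma \ref{genericfacts} gives the following.

\begin{corollary}\label{steps}
Assume (Q), and let $\sigma=(v_1,\dots,v_n)$ be a greedy ordering, where $n$ is bounded. Under $\mu_\sigma$, each $D(v_{j+1}|V_j)$ tends to $1$ in probability, and the law of each $x_v$ is within $o(1)$ of the uniform distribution on $E_v$ in total variation.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{counting}]
Take $E_v=E$ for all $v$, so that (Q) holds by Theorem \ref{Q}. Let $\sigma$ be a greedy ordering. Since $|E|\le q^d$, we have $d>\Delta$, and so $q^{-\Delta}|E|\to\infty$. By Corollary \ref{steps}, with probability $1-o(1)$ every candidate set has $1+o(1)$ times its expected size. These sizes tend to infinity, so two vertices receive the same value with probability $o(1)$. Thus a set of copies of $H$ has measure $1-o(1)$, and each of its elements has measure $(1+o(1))|E|^{-n}q^{e}$. The theorem follows.
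\end{proof}

\section{Existence of Almost Spanning Copies}\label{spanning}

Now let $H$ have any number of vertices. We construct a greedy ordering in \emph{layers} $0,1,\dots,\Delta$. When layer $k$ begins, every unplaced vertex has at least $k$ placed neighbors. As long as some unplaced vertex has exactly $k$ placed neighbors, we place it in layer $k$. Each layer is an independent set, and no vertex remains after layer $\Delta$.

The \emph{parents} of $v$ are its earlier neighbors. Let $\mathcal A(v)$, the set of \emph{ancestors} of $v$, be the smallest set that contains $v$ and the parents of each of its elements. Parents lie in earlier layers. So $|\mathcal A(v)|\le R:=(\Delta+1)^\Delta$, and every vertex belongs to at most $R$ of the sets $\mathcal A(v)$.

Let $\Prob_0$ be the law attached to this ordering, and let $D_v=D(v|S)$, where $S$ is the set of parents of $v$. The ordering restricts to a greedy ordering of the graph induced on $\mathcal A(v)$, because that set contains all earlier neighbors of its elements. For the same reason, the marginal of $\Prob_0$ on $\mathcal A(v)$ is the law attached to the restricted ordering. If (Q) holds, Corollary \ref{steps} therefore shows that, uniformly in $v$,
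\begin{equation}\label{local}
D_v\to1\text{ in probability,}\qquad\text{the law of $x_v$ is }\approx\text{ uniform on }E_v.
\end{equation}

Each vertex shares a set $\mathcal A(v)$ with fewer than $R^2$ other vertices. So we can split each layer into $R^2$ classes, possibly empty, in such a way that every $\mathcal A(v)$ meets every class at most once. List the classes layer by layer as $I_1,\dots,I_L$, where $L=(\Delta+1)R^2$.

\begin{theorem}\label{embedding}
Let $Y_1,\dots,Y_L$ be disjoint nonempty subsets of a set with $N$ elements, and put $E_v=Y_l$ for $v\in I_l$. Suppose that (Q) holds, that $|I_l|\le(1-\eps)|Y_l|$ for all $l$, and that $p^\Delta\min_l|Y_l|/\log N\to\infty$. Then, sufficiently far along the sequence, there is an injective map $v\mapsto x_v\in E_v$ that sends every edge of $H$ to a compatible pair.
\end{theorem}

We shall embed one class at a time, using the next lemma. It rounds a fractional matching while almost preserving many linear bounds. Rounding results of this kind are well known (see \cite{CVZ}), but we need every index to be matched.

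\begin{lemma}\label{rounding}
Fix $0<\eps<1$ and $0<\gamma\le\eps/2$, and let $\alpha\log N\to0$, where $N\ge2$. Let $\nu_1,\dots,\nu_m$, with $m\le N$, be probability measures on a finite set $Y$ such that
$$\nu_i(y)\le\alpha,\qquad\sum_i\nu_i(y)\le1-\eps\qquad(y\in Y).$$
Let $\mathcal H$ be a family of at most $N$ functions $h:\{1,\dots,m\}\times Y\to[0,\alpha]$, each with
$$\bar h:=\sum_{i,y}\nu_i(y)h(i,y)\le1.$$
Then, sufficiently far along the sequence, there are distinct $y_1,\dots,y_m$ with $\nu_i(y_i)>0$ such that $\sum_ih(i,y_i)\le\bar h+2\gamma$ for all $h\in\mathcal H$.
\end{lemma}

\begin{proof}
Implied constants depend only on $\eps$. Put
$$s_j(y)=1-(1+\gamma)\sum_{i\le j}\nu_i(y)\ge\frac\eps2,\qquad\phi_j(y)=\frac{(1+\gamma)\nu_j(y)}{s_{j-1}(y)}=1-\frac{s_j(y)}{s_{j-1}(y)}.$$
At the start all points of $Y$ are free. At step $j$, let $Z_j$ be the sum of $\phi_j(y)$ over the free points. If $Z_j\notin[1,2]$, we stop the process and freeze all the quantities below. Otherwise we remove a random set $K_j$ of one or two free points, which contains each free $y$ with probability $\phi_j(y)$. To construct it, lay half-open intervals of lengths $\phi_j(y)$ end to end in $[0,Z_j)$, choose $\xi\in[0,1)$ uniformly, and select the intervals containing $\xi$ or $\xi+1$.

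Let $\pi_j(y)=1/s_j(y)$ if $y$ is free after step $j$, and let $\pi_j(y)=0$ otherwise. If $y$ is free before step $j$, then
$$\pi_j(y)-\pi_{j-1}(y)=-\frac{1_{K_j}(y)-\phi_j(y)}{s_j(y)}.$$
Consider the processes
\begin{align*}
W_j^i&=\sum_y\pi_j(y)\nu_i(y),\\
M_j^h&=\sum_{i\le j}\sum_{y\in K_i}h(i,y)+(1+\gamma)\sum_{i>j}\sum_y\pi_j(y)\nu_i(y)h(i,y).
\end{align*}
They start at $1$ and $(1+\gamma)\bar h$. Their increments at step $j$ have the form
$$\sum_{y\text{ free}}(1_{K_j}(y)-\phi_j(y))b_j(y),$$
where, respectively,
$$b_j(y)=-\frac{\nu_i(y)}{s_j(y)}\qquad\text{and}\qquad b_j(y)=h(j,y)-\frac{1+\gamma}{s_j(y)}\sum_{i>j}\nu_i(y)h(i,y).$$
So both are martingales. In both cases the hypotheses give $|b_j(y)|=O(\alpha)$ and $\sum_{j,y}\nu_j(y)|b_j(y)|=O(1)$. Since $|K_j|\le2$, the increments are $O(\alpha)$, and the conditional variances sum to at most
$$2\sum_{j,y}\phi_j(y)b_j(y)^2=O(\alpha).$$

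By Freedman's inequality \cite{F75}, a martingale with increments bounded by $b$ and total conditional variance at most $V$ ever moves a distance $a$ from its start with probability at most $2\exp(-a^2/(2V+2ab))$. We have at most $2N$ martingales, and $\alpha\log N\to0$. So with positive probability all of them stay within $\gamma/2$ of their starting values.

On this event $Z_j=(1+\gamma)W_{j-1}^j\in[1,2]$ for every $j$, so the process never stops early. Choose any $y_j\in K_j$. These points are distinct, and
$$\sum_jh(j,y_j)\le M_m^h\le(1+\gamma)\bar h+\gamma/2\le\bar h+2\gamma.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
Put $\gamma=\eps/(10L)$ and $\alpha=2/(p^\Delta\min_l|Y_l|)$. Call $y\in E_v$ \emph{heavy} for $v$ if $\Prob_0(x_v=y)>(1+\gamma)/|E_v|$. Let $B_v$ be the event that $D_v<\frac12$ or $x_v$ is heavy for $v$. This event depends only on the values on $\mathcal A(v)$, and (\ref{local}) gives $\max_v\Prob_0(B_v)\to0$.

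We fix the values on $I_1,I_2,\dots$ in turn. Once $I_1,\dots,I_l$ are fixed, let $\Prob_l$ be the law obtained by keeping these values and choosing every other $x_v$ from its parents as before. We maintain two conditions:
\begin{gather}
\max_v\Prob_l(B_v)\to0,\label{invone}\\
\Lambda_l(k,w):=\sum_{v\in I_k}\Prob_l(x_v=w,\ B_v^c)\le1-\eps+(4l+1)\gamma\qquad(k>l,\ w\in Y_k).\label{invtwo}
\end{gather}
For $l=0$, condition (\ref{invtwo}) follows from the definition of a heavy point.

Suppose that both hold for some $l<L$, and let $u\in I_{l+1}$. The parents of $u$ are fixed. By (\ref{invone}) we have $D_u\ge\frac12$, so under $\Prob_l$ the value $x_u$ is uniform on a set of at least $1/\alpha$ candidates. Call a candidate $y$ \emph{allowed} if
$$\Prob_l(B_v\mid x_u=y)\le\frac R\gamma\,\Prob_l(B_v)\qquad\text{for all $v$ with }u\in\mathcal A(v).$$
By Markov's inequality, a proportion at least $1-\gamma$ of the candidates is allowed. Let $\nu_u$ be uniform on the allowed candidates. Taking $v=u$, we see that $B_u$ does not occur when $x_u$ is allowed. Hence $\nu_u(y)\le2\alpha$ and
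$$\sum_{u\in I_{l+1}}\nu_u(y)\le\frac{\Lambda_l(l+1,y)}{1-\gamma}\le1-\eps+(4l+3)\gamma\le1-\frac\eps2.$$

For $k>l+1$ and $w\in Y_k$, define
$$h_{k,w}(u,y)=\sum_{v\in I_k:\ u\in\mathcal A(v)}\Prob_l(x_v=w,\ B_v^c\mid x_u=y)$$
when $y$ is a candidate for $u$, and put $h_{k,w}(u,y)=0$ otherwise. Outside $B_v$, the value $x_v$ is drawn from at least $1/\alpha$ candidates, so $h_{k,w}\le R\alpha$. Let $\Lambda'$ be the part of the sum $\Lambda_l(k,w)$ that comes from vertices with an ancestor in $I_{l+1}$. This ancestor is unique, so $\bar h_{k,w}\le\Lambda'/(1-\gamma)\le1$. There are at most $N$ pairs $(k,w)$.

Apply Lemma \ref{rounding} with $\eps/2$ and $2R\alpha$ in place of $\eps$ and $\alpha$. It gives distinct allowed values $y_u$, for $u\in I_{l+1}$, such that
$$\sum_uh_{k,w}(u,y_u)\le\frac{\Lambda'}{1-\gamma}+2\gamma\le\Lambda'+4\gamma$$
for all $(k,w)$. Fix $x_u=y_u$. If $\mathcal A(v)$ misses $I_{l+1}$, the law of the values on $\mathcal A(v)$ does not change. Otherwise $\mathcal A(v)$ contains exactly one $u\in I_{l+1}$, and that law is conditioned on $x_u=y_u$. So (\ref{invone}) persists because the $y_u$ are allowed, and (\ref{invtwo}) persists by the last inequality.

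After $L$ steps, every $x_v$ is compatible with the values of its parents. The values within one class are distinct, and different classes use disjoint sets.
\end{proof}

In the two proofs below, $H$ has at most $(1-\eps)N$ vertices and $N\to\infty$. Put
$$\theta_l=\Big(1+\frac\eps2\Big)\frac{|I_l|}{N}+\frac{\eps}{4L}.$$
Then $\sum_l\theta_l<1$. Moreover, if $|Y_l|=(1+o(1))\theta_lN$, then eventually
\begin{equation}\label{parts}
|I_l|\le\Big(1-\frac\eps4\Big)|Y_l|,\qquad|Y_l|\ge\frac{\eps N}{5L}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=|E|$, and choose any disjoint sets $Y_l\subset E$ with $|Y_l|=\lfloor\theta_lN\rfloor$. Condition (Q) holds by (\ref{parts}) and Theorem \ref{Q}. Since $N\le q^d$, we have $d\ge\Delta+1$. Therefore $N\ge q^{\Delta+\frac12}$, and $q^{-\Delta}N\ge N^{\frac{1}{2\Delta+1}}$. Theorem \ref{embedding}, with $\eps/4$ in place of $\eps$, gives a copy of $H$.
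\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Here compatibility means adjacency in $G$. By Theorem \ref{embedding} and (\ref{parts}), it suffices to find disjoint sets $Y_l\subset V(G)$ of sizes $(1+o(1))\theta_lN$ for which (Q) holds.

Given a graph $F$ and sets $E_v\subset V(G)$ for its vertices, let $m_F$ be the measure that assigns weight $p^{-e(F)}\prod_v|E_v|^{-1}$ to each homomorphism with $x_v\in E_v$ for all $v$. Let $T$ be a graph on at most $\Delta$ vertices, and let $S$ be a set of its vertices. For $i=0,1,2$, form $T_i$ by adding $i$ new vertices, each joined exactly to $S$, and all with the same set $E_v$. The marginal of $m_{T_i}$ on $T$ is $D(v|S)^im_T$, where $v$ is a new vertex. So if the three total masses tend to $1$, then
\begin{equation}\label{variance}
\int(D(v|S)-1)^2\,dm_T\to0,\qquad\text{and hence}\qquad D(v|S)^im_T\approx m_T\quad(i=1,2).
\end{equation}

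First take all the sets equal to $V(G)$, so that the masses tend to $1$ by hypothesis. Let $F=T_i$. A homomorphism that is not injective identifies two non-adjacent vertices, and these have at most $\Delta$ common neighbors. Applying the hypothesis to the quotient graph, we see that such homomorphisms have total mass $O(1/(p^\Delta N))=o(1)$.

If $u$ has degree at most $\Delta$ in $F$, then the hypothesis applied to $F-u$ gives $\max_ym_F(x_u=y)=O(1/(p^\Delta N))$. This covers the new vertices, and it covers the vertices of $T$ when $F=T$. By (\ref{variance}), it follows that $\max_ym_F(x_u=y)=o(1)$ for every vertex $u$ of $F$. So two independent random homomorphisms from $F$ are, with probability $1-o(1)$, injective with disjoint images.

Now put each vertex of $G$ independently into $Y_l$ with probability $\theta_l$, and discard it with the remaining probability. Assign an index $l(u)$ to each vertex $u$ of $F$. The $m_F$-mass of the homomorphisms with $x_u\in Y_{l(u)}$ for all $u$ has mean $\prod_u\theta_{l(u)}+o(1)$ and variance $o(1)$, by the preceding paragraph. The $\theta_l$ are bounded below, and there are boundedly many graphs and assignments. By Chebyshev's inequality, we can fix sets with $|Y_l|=(1+o(1))\theta_lN$ such that every measure $m_{T_i}$ formed with these sets has total mass $1+o(1)$. Thus (\ref{variance}) holds for these sets.

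Finally, for a list $\sigma$ of at most $\Delta+1$ vertices of $H$, write $m_\sigma$ for the measure attached to the induced subgraph. When a vertex $v$ is appended to a list $\sigma'$, the measure $m_{\sigma'}$ is multiplied by $D(v|\sigma')$, and then $x_v$ is chosen uniformly in $C(v|\sigma')$. So (\ref{variance}) and induction on the length give $m_\sigma\approx\mu_\sigma$. For any $v\in\sigma$, the marginal of $m_\sigma$ on $T=\sigma\setminus\{v\}$ is $D(v|T)m_T\approx m_T$. By (\ref{variance}) again, $D(v|S)\to1$ in $\mu_\sigma$-probability for every $S\subset T$. This is (Q).
\end{proof}

\section{Sharpness of the Exponent}\label{examples}

As in \cite{HIKR11}, the examples come from totally isotropic subspaces.

\begin{proof}[Proof of Theorem \ref{sharp}]
The space $\F_q^d$ contains a totally isotropic subspace of dimension $\lfloor\frac{d-1}{2}\rfloor$. So for $1\le r\le d$ with $d-r$ even, we can choose a totally isotropic subspace $W$ of dimension $\frac{d-r}{2}$. Let $E=W^\perp$, so that $|E|=q^{\frac{d+r}{2}}$. The form descends to a non-degenerate form on the $r$-dimensional space $U=W^\perp/W$, and the projection $E\to U$ preserves distances.

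For (b), take $r=\Delta-1$. Any $\Delta+1$ points of $U$ have Gram determinant zero.

For (a), take $r=\Delta$. The Gram determinant of any $\Delta+1$ points of $U$ is a square times the discriminant of $U$. It is therefore enough to find a non-degenerate clique whose Gram determinant lies in the other square class. Take distinct $s_0,\dots,s_\Delta\in\F_q$, and put $\lambda_{ij}=s_j-s_i$ for $i<j$. Row reduction gives
$$g(\{i_0<\dots<i_k\})=\prod_{j=1}^k(s_{i_j}-s_{i_{j-1}})\ne0.$$
Each square class has $\frac{q-1}{2}\ge\Delta$ elements, so $s_\Delta$ can be chosen to put the full determinant in either class. If instead all lengths equal $t$, the determinant is $(\Delta+1)(t/2)^\Delta$. For odd $\Delta$, this takes both classes as $t$ varies.

For (c), take $r=2\Delta-4$. There are $(1+o(1))q^{r(\Delta-1)}$ tuples $x_1,\dots,x_{\Delta-1}\in U$ with nonzero Gram determinant. The affine span of such a tuple has the form $o+U_1$, where $U_1$ is non-degenerate of dimension $\Delta-2$ and all the $||x_i-o||$ have a common value $\rho$. The orthogonal complement $U_2$ of $U_1$ also has dimension $\Delta-2\ge3$. Each of the spheres
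$$\{x\in o+U_1:||x-o||=\rho\},\qquad\{y\in o+U_2:||y-o||=t-\rho\}$$
has $(1+o(1))q^{\Delta-3}$ points, and every point of the first is at distance $t$ from every point of the second. Choose a new point $x_\Delta$ on the first sphere and distinct points $y_1,\dots,y_\Delta$ on the second. This gives
$$(1+o(1))q^{r(\Delta-1)+(\Delta+1)(\Delta-3)}=(1+o(1))q\cdot|U|^{2\Delta}q^{-\Delta^2}$$
copies of $K_{\Delta,\Delta}$ in $U$. Each of them lifts to $|W|^{2\Delta}$ copies in $E$.
\end{proof}

\end{document}
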